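# On the mixing properties of interval maps under composition with a random permutation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a piecewise smooth interval map without critical points, and let $\sigma$ be a uniformly random permutation of $N$ equal subintervals. We determine how often, and how fast, $\sigma\circ f$ mixes as $N\to\infty$. No Markov structure is assumed. For every nonlinear $f$, expanding or not, we show that with probability tending to $1$ the map $\sigma\circ f$ either has an attracting periodic orbit or is exponentially mixing. We compute the limiting proportion of mixing permutations, which is positive exactly when $\int\log|f'|>0$. If moreover $|f'|\ge1$, we find the limiting distribution of the mixing rate. For any $f$ with $\sup 1/|f'|<\rho:=(\int 1/|f'|)^{1/2}$, the rate converges to $\rho$, and the eigenvalues of the transfer operator accumulate on the whole circle of radius $\rho$.

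## 1 Introduction

A material can be mixed by stretching and folding it, or by cutting and shuffling it, and many devices do both. Ashwin, Nicol and Kirkby [1] observed that shuffling accelerates one-dimensional diffusion. Byott, Holland and Zhang [6] introduced a discrete time model, in which an interval map $f$ is followed by a permutation $\sigma$ of $N$ equal subintervals. They asked for what proportion of permutations $\sigma\circ f$ is mixing, how fast it mixes, and where the eigenvalues responsible for the rate lie.

For $f(x)=mx \bmod 1$ they showed that the proportion tends to $1$, and found the worst rate when $\gcd(m,N)=1$. Other maps of slope $\pm m$ are treated in [7]. Bordenave, Qiu and Zhang [4] proved that the typical rate for $mx\bmod 1$ is at most $m^{-1/2}+o(1)$, and conjectured that this is sharp. In these cases the problem reduces to a finite stochastic matrix. For the related matrices of random directed graphs, an upper bound is due to Coste [8], and lower bounds were recently obtained in [5, 10, 14]. For a general map there is no such reduction, and examples in [6] show that the behaviour can be quite different.

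In this paper we treat general maps. Theorem 1 gives the limiting proportion of mixing permutations for every nonlinear map without critical points, including maps which contract most of the interval. Theorem 2 gives the typical mixing rate for expanding maps, and Theorem 3 locates the eigenvalues which determine it. The answers depend on $f$ only through the distribution of $f'$. In particular, it is irrelevant whether $f$ itself mixes. For Markov maps with integer slopes, Theorems 2(i) and 3 are close to the results on matrices just cited. We know of no earlier result of this kind for nonlinear or non-Markov maps.

Several ideas are borrowed. We expand in centred paths and exclude small subgraphs with two cycles, following Friedman [13] and Bordenave [3]. Poisson and Gaussian cycle counts govern the traces of sparse matrices in [9]. Our determinant is a version of the kneading determinant [2, 17]. The minimum over $p$ in Theorem 2 is analogous to the freezing transition for directed polymers [11].

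We state the results in §2. Theorem 1 is proved in §3 by combinatorial arguments. Theorems 2 and 3 are proved in §4, and §5 gives examples.

## 2 Background and statement of results

### 2.1 Background on transfer operators

Throughout, $f\colon[0,1)\to[0,1)$ is $C^1$ away from finitely many *break points*, and $0<\inf|f'|\le\sup|f'|<\infty$. We assume that, for some $\alpha\in(0,1]$, the variation of $f'$ on an interval $J$ without break points is $O(|J|^\alpha)$. We call $f$ *nonlinear* if every level set of $f'$ has measure zero.

The *cells* are the intervals $I_x=[x/N,(x+1)/N)$. A permutation $\sigma\in S_N$ acts by translating $I_y$ onto $I_{\sigma(y)}$. We choose $\sigma$ uniformly and put $g=\sigma\circ f$. An event holds *with high probability* (w.h.p.) if its probability tends to $1$ as $N\to\infty$. The letters $K,c$ denote positive constants, independent of $N$, which may change from line to line.

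The transfer operator $\mathcal L_g\phi(\xi)=\sum_{g(\xi')=\xi}\phi(\xi')/|g'(\xi')|$ acts on the space $BV$ of functions of bounded variation. The *mixing rate* $\tau_\sigma$ is its spectral radius on the functions of integral zero. We say that $g$ is *mixing* if $\tau_\sigma<1$. In that case $g$ has a unique invariant density, correlations decay exponentially, and $\tau_\sigma$ is the rate considered in [6].

We use three standard facts.

**(F1)** If $g^n(\xi)=\xi$ and $g$ is $C^1$ near each point of this orbit, then $\tau_\sigma\ge|(g^n)'(\xi)|^{-1/n}$. (For each $j$, apply $\mathcal L_g^{nj}$ to the difference of the indicators of two tiny adjacent intervals of equal length at $\xi$.)

**(F2)** If an iterate of $g$ is uniformly expanding, then $\mathcal L_g$ permutes finitely many probability densities in $BV$ with disjoint supports, and has spectral radius less than $1$ on a closed invariant complement of their span [15].

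**(F3)** Outside the disc of radius $\theta:=\sup1/|f'|$, the spectrum of $\mathcal L_g$ consists of isolated eigenvalues [16].

### 2.2 Mixing versus non-mixing

Let $U_1,U_2,\dots$ be independent and uniform on $[0,1]$. Put
$$\Lambda_n=f'(U_1)\cdots f'(U_n),\qquad T=\inf\{n\ge1:|\Lambda_n|<1\}.$$

**Theorem 1.** *Let $f$ be nonlinear.*

*(i) With high probability, either $\sigma\circ f$ has an attracting periodic orbit, or it is mixing and has a uniformly expanding iterate.*

*(ii) The proportion of $\sigma\in S_N$ for which $\sigma\circ f$ is mixing converges to*
$$\frac{\mathbb P(T=\infty)}{1-\mathbb E[\Lambda_T;\,T<\infty]}.$$
*This limit is positive if and only if $\int_0^1\log|f'|>0$, and equals $1$ if and only if $|f'|\ge1$.*

### 2.3 The main result on mixing rates

Define
$$Z(p)=\int_0^1|f'|^{1-p},\qquad \rho_p=Z(p)^{1/p},\qquad \rho=\rho_2,\qquad \rho_*=\min_{1\le p\le2}\rho_p,$$
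$$\mu_n(t)=\frac1n\,\mathbb E\big[\,|\Lambda_n-1|;\ |\Lambda_n|<t^{-n}\big],\qquad \mu(t)=\sum_{n\ge1}\mu_n(t).$$
Since $\rho^2\le\theta$, the condition $\theta<\rho$ implies $\theta<1$.

**Theorem 2.** *(i) If $\theta<1$ and $\varepsilon>0$, then $\tau_\sigma\le\max(\rho,\theta)+\varepsilon$ w.h.p. If $\theta<\rho$, then*
$$\tau_\sigma\longrightarrow\Big(\int_0^1\frac{dx}{|f'(x)|}\Big)^{1/2}\quad\text{in probability.}$$

*(ii) If $f$ is nonlinear and $|f'|\ge1$, then*
$$\lim_{N\to\infty}\mathbb P(\tau_\sigma\le t)=\begin{cases}0&\text{if }t<\rho_*,\\ e^{-\mu(t)}>0&\text{if }t>\rho_*.\end{cases}$$

Here $\mu(t)$ is the limiting mean number of short periodic orbits which force $\tau_\sigma>t$ through (F1).

### 2.4 Location of the isolated eigenvalues

**Theorem 3.** *Suppose that $\theta<\rho$. Then every open disc centred on the circle $|\lambda|=\rho$ contains an isolated eigenvalue of $\mathcal L_{\sigma\circ f}$ w.h.p.*

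## 3 The proportion of mixing permutations

### 3.1 Links and paths

We rescale each cell to $(0,1)$ and measure lengths in these units. Put $F_x(u)=Nf((x+u)/N)$. Let $F_{xy}$ be $F_x-y$, restricted to the non-break points of $(0,1)$ which it maps into $(0,1)$.

Take two copies of the set of cells, called *heads* and *tails*. Join the head $x$ to the tail $y$ if $F_{xy}$ has non-empty domain. This gives a bipartite graph $\mathcal D$ of bounded degree. Adjacency and distance between cells always refer to $\mathcal D$.

A *link* is any pair $e=(y,x)$ of a tail and a head. A *matching* is a set of links with distinct tails and distinct heads. We identify $\sigma$ with the matching $\{(y,\sigma(y))\}$. A matching of $m\le\log^2N$ links lies in $\sigma$ with probability $(1+o(1))N^{-m}$.

A sequence $\gamma=(e_1,\dots,e_n)$ of links $e_i=(y_i,x_i)$ is a *path* if it has an *orbit*, that is, points $u_i$ with $u_{i+1}=F_{x_iy_{i+1}}(u_i)$. This notion does not involve $\sigma$. A *cycle* is a cyclically ordered matching in which each head is adjacent to the next tail.

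A cell is *singular* if it has a break point in its interior. Put $w_x=4\theta$ for singular cells, and $w_x=\sup_{I_x}1/|f'|$ otherwise. The *weight* $w(\cdot)$ of a list of links is the product of $w_x$ over its heads.

The *laps* of $(x_1,\dots,x_n)$ are the components of the domains of the maps $F_{x_ny_{n+1}}\circ\dots\circ F_{x_1y_2}$, as the $y_i$ vary.

**Lemma 3.1.** *Suppose that $Z(p+1)<Z(p)$ and $n\le\log^2N$. Then*
$$a_n:=N^{-n}\sum_{x_1,\dots,x_n}(w_{x_1}\cdots w_{x_n})^p\,\#\{\text{laps}\}\le KZ(p)^n.$$
*In particular, the paths of length $n$ with given first tail and last head satisfy*
$$\sum_\gamma w(\gamma)^p\le KN^{n-1}Z(p)^n.\tag{3.1}$$

*Proof.* On each branch of $f$, the solutions of $Nf(\xi)\equiv v \bmod 1$ have spacing about $1/(N|f'|)$. A Riemann sum therefore gives, uniformly in $v$,
$$\frac1N\sum_xw_x^p\,\#\{u\in(0,1):F_x(u)\equiv v\}\le Z(p)+O(N^{-\alpha}).\tag{3.2}$$
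By induction, the laps whose image contains a given point contribute at most $(Z(p)+O(N^{-\alpha}))^n\le KZ(p)^n$ to $a_n$. Appending a cell $x$ cuts a lap at those points $u$ of its image which are break points or satisfy $F_x(u)\equiv0$. Hence
$$a_{n+1}\le(Z(p+1)+o(1))\,a_n+KZ(p)^n,$$
and the result follows. ∎

### 3.2 Short cycles

For the rest of §3, $f$ is nonlinear. If $x$ is a uniformly chosen cell, then
$$\big(f'(x/N),\,F_x(0)\bmod1\big)\longrightarrow\big(f'(U_1),U_2\big)\quad\text{in distribution.}\tag{3.3}$$
Indeed, on $m$ consecutive cells near $\xi$, the values $F_x(0)$ form, up to $o(1)$, an arithmetic progression with difference $f'(\xi)$. This difference is irrational for almost every $\xi$. Now let $N$ and then $m$ tend to infinity in Weyl's criterion.

On non-singular cells, $F_x(u)=F_x(0)+f'(x/N)u+o(1)$ in $C^1$. So for fixed $\eta$ and large $N$, uniformly in $u$ and $v$,
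$$\#\{x:\operatorname{dist}(F_x(u)-v,\mathbb Z)\le\eta\}\le K\eta N.\tag{3.4}$$

A cycle *carries a periodic orbit* if the equations $u_{i+1}=F_{x_iy_{i+1}}(u_i)$, indexed cyclically, have a solution. Let $X(n_0,t)$ count the cycles $\zeta\subset\sigma$ of length $|\zeta|\le n_0$ which carry a periodic orbit and satisfy $w(\zeta)>t^{|\zeta|}$.

**Lemma 3.2.** *Fix $n_0$ and $t,\varepsilon>0$.*

*(i) $X(n_0,t)$ converges to a Poisson variable with mean $\sum_{n\le n_0}\mu_n(t)$.*

*(ii) There are $\beta>0$ and $j_0$ such that, for large $N$, the following holds with probability at least $1-\varepsilon$. Every cycle $\zeta\subset\sigma$ of length at most $n_0$ has non-singular heads and $|\log w(\zeta)|>\beta$. It either carries a periodic orbit with all $u_i\in(\beta,1-\beta)$, or is followed by no path for $j_0$ turns.*

*Proof.* A cycle of length $n$ with a marked link is specified by its heads and by integers $j_i$, from a bounded range, which select its tails. Choose the heads independently and uniformly. By (3.3), the equations for a periodic orbit converge to
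$$u_{i+1}=f'(U_i)u_i+U_i'-j_i\qquad(i\in\mathbb Z/n\mathbb Z),$$
where the $U_i'$ are further independent uniform variables. Almost surely $|\Lambda_n|\notin\{1,t^{-n}\}$. The system has determinant $\pm(\Lambda_n-1)$. Thus it has a unique solution, which almost surely avoids the boundary of $[0,1]^n$. Given the slopes, the expected number of vectors $(j_i)$ with solution inside the cube is $|\Lambda_n-1|$.

A solution inside the cube persists under small $C^1$ perturbations. If the solution is outside, there is a bound on the number of turns for which an orbit can stay in $[0,1]$. Otherwise compactness would give a bounded two-sided orbit, which must be the periodic one. This bound also persists under perturbation. Markov's inequality now gives (ii). Dividing by $n$ to forget the marked link, we also get $\mathbb EX(n_0,t)\to\sum_{n\le n_0}\mu_n(t)$.

Suppose that some of a fixed number of distinct cycles in $\sigma$ share a link, and that their union has $m$ links. Then two of its heads are adjacent to a common tail, so there are only $O(N^{m-1})$ choices for the union. Such tuples contribute $O(1/N)$ to the factorial moments, and (i) follows. ∎

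### 3.3 When is $\sigma\circ f$ expanding?

In §3.3 and in Lemma 3.4 we assume that $\ell:=\int\log|f'|>0$. For constants $\eta,C>0$, consider the following property.

**(E)** Every path $\gamma\subset\sigma$ has $w(\gamma)\le N^Ce^{-\eta|\gamma|}$, and every interval has a forward image containing a subinterval of a cell of length $\eta$.

**Lemma 3.3.** *For every $\varepsilon>0$ there are $n_0,\eta,C$ such that, for large $N$, with probability at least $1-3\varepsilon$ either $X(n_0,1)>0$ or (E) holds.*

*Proof.* Call $u$ *marginal* if $u\notin(\eta,1-\eta)$. For an orbit along a path, put
$$W_j=\prod_{i\le j}w_{x_i}2^{\mathbf 1[u_i\text{ marginal}]}.$$
Call the path *$b$-slow* if some orbit has $W_j\ge e^{-b-\eta j}$ for all $j$. We claim that, for all small $\eta$,
$$\#\{b\text{-slow paths of length }n\text{ with given first tail}\}\le Ke^{2b}N^ne^{-cn}.\tag{3.5}$$
Decreasing $\eta$ only removes slow paths, so it suffices to prove this for one $\eta$.

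Since $Z'(1)=-\ell$, we may fix $\delta\in(0,1)$ with $Z(1+\delta)<1$. Allow orbits in the closure of a lap. The slow initial points then form a closed set. The orbit of its least element passes, at some index $j$, through $0$, $\eta$, $1-\eta$, $1$ or a break point. For this orbit, $1\le e^{2b+2\eta n}W_jW_n^\delta$.

Fix $j$ and $u_j$, and sum this bound over the cells, working backwards and forwards from $j$. By (3.2) and (3.4), a backward step contributes at most $N(Z(1+\delta)+K\eta)$. A forward step contributes the same, by (3.4) and because $N^{-1}\sum_x w_x^\delta\to Z(1+\delta)$. This proves (3.5).

Now let $k=\lceil C'\log N\rceil$ with $C'$ large, and consider a $0$-slow path of length $k$ in $\sigma$. Its first link is determined by $x_1$. For $i\ge2$, call $e_i$ *new* if it differs from $e_2,\dots,e_{i-1}$. Call $i$ a *return* if $e_i$ is new and $x_i$ is within distance $4$ of an earlier head. A new link which is not a return is followed by a new link.

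By (3.5), the expected number of such paths with no return is at most $KNe^{-ck}=o(1)$. The expected number of initial segments ending in a first return at time $n$ is at most $Kne^{-cn}$. So for suitable $n_0$, outside an event of probability $\varepsilon$, the first return occurs by time $n_0$.

The heads before this return are at mutual distance more than $4$. Hence, until its next new link, the path runs round a single cycle $\zeta$ of length at most $n_0$. Take $\beta,j_0$ from Lemma 3.2(ii), then $\eta<\beta/(2n_0)$, and then a large constant $n_1$.

Suppose that the next new link occurs by time $n_1$. The expected number of possible initial segments is $O(1)$, and the rest of the path is $b$-slow for a constant $b$. Follow it up to time $k$ or to a second return. By (3.5), the expected number of possibilities is $O(e^{-ck}+1/N)=o(1)$.

Otherwise the path follows $\zeta$ until time $n_1$, so $\zeta$ carries a periodic orbit. If $X(n_0,1)=0$, then $w(\zeta)<e^{-\beta}$. Our orbit is then within $\beta/2$ of the periodic one, except at a number of times bounded independently of $n_1$. Thus $W_{n_1}\le Ke^{-\beta n_1/n_0}$, which contradicts slowness when $n_1$ is large.

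We may therefore assume that $\sigma$ contains no $0$-slow path of length $k$. Every orbit then splits into blocks, of lengths $j\le k$, each with product less than $e^{-\eta j}$, and a remainder shorter than $k$. So $W_n\le K^ke^{-\eta n}$, which gives the first part of (E).

Finally, iterate an interval, keeping the longest part whenever it is cut. While its length is below $\eta/K$, a cut at a cell boundary makes all its points marginal. If this continued for ever, its length at time $n$ would be at least a constant times $1/W_n$, which tends to infinity. Replacing $\eta$ by $\eta/K$ gives (E). ∎

### 3.4 From expansion to mixing

**Lemma 3.4.** *The probability that (E) holds and $g$ is not mixing tends to $0$.*

*Proof.* Choose a family $\mathcal J$ of $O(N)$ intervals of length $\eta/2$ such that every subinterval of a cell of length $\eta$ contains one. Say that two sets *overlap* if they share an interval. Each support in (F2) contains an interval. By (E) and (F2), it suffices to show, for all $J,J'\in\mathcal J$, that some $g^nJ$ overlaps $g^{n+1}J$ and that some $g^nJ$ overlaps some $g^{n'}J'$. We call a probability *negligible* if it is $O(N^{-A})$ for every $A$.

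A *piece* of $J$ at time $n$ is an interval contained in $f(g^{n-1}J)$ and in one cell $y$. It is *full* if it fills the cell. We reveal $\sigma$ one link at a time. To *advance* a piece, reveal $x=\sigma(y)$. If $x$ is singular, or within distance $4$ of a starting cell or of a head revealed earlier, we call this a *return* and discard the piece. Otherwise we replace it by the pieces of its image. These lie in distinct cells, adjacent to no earlier head.

We shall reveal fewer than $N^{0.7}$ links. Each $x$ is therefore uniform, and not a return, up to an error of probability $O(N^{-0.3})$. The following statements hold for suitable constants $\eta_2,n_2$.

(a) Suppose that we always keep the longest piece. While its length is below $\eta_2$, the logarithm of the length has bounded increments with conditional mean at least $\ell/2$, by (3.4). Start from length at least $N^{-A}$, with $A$ fixed. By Azuma's inequality, we reach length $\eta_2$ or meet a return within $\log^2N$ steps, except with negligible probability.

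(b) A piece of length at least $\eta_2$ has a full descendant, a fixed number of steps later, with probability at least $c$. Indeed, by (3.3), with probability bounded below each of these steps expands by a definite factor and sends the midpoint close to the midpoint of a cell.

(c) For $n_2\le n\le2n_2$, a full piece has on average at least two full descendants $n$ steps later. Indeed, its descendants after $m$ steps have mean total length $Z(0)^m+o(1)$, where $Z(0)>1$ by Jensen's inequality. Their mean number is at most $KZ(0)^m$ by Lemma 3.1. So on average at least $Z(0)^m/3$ of them have length at least $\eta_2$, and (b) applies.

*First stage.* An *attempt* starts from a piece of length at least $N^{-A}$ whose link is unrevealed. It uses (a) to reach length $\eta_2$, and then (b) and (c) to try for two full pieces in a bounded number of steps. On success it sets one aside and continues with the other. On failure it continues with the longest piece. It makes $\lceil\log^3N\rceil$ such trials, and stops at any return. A return has probability at most $N^{-1+o(1)}$. Apart from this and a negligible event, the attempt sets aside at least $\log^2N$ full pieces, at times at most $\log^6N$.

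Make an attempt from the longest piece of $f(J)$. If it stops at a return, the revealed links form a tree, except that the last head may lead back to the children of one earlier head. A path from $J$ along revealed links is thus determined by its length and its last link. Under (E), the paths of length $\lceil K\log N\rceil$ of this kind carry less than half of $J$, when $K$ is large. So by that time some piece of length at least $N^{-A}$ lies in a cell whose link is unrevealed, where $A$ is a constant. Such a piece can be found from the revealed links. Make a second attempt from it.

The probability that (E) holds and this search fails is at most $N^{-2+o(1)}$. We may therefore assume that it succeeds for every $J\in\mathcal J$, each search being run separately.

*Second stage.* Advance a full piece in blocks of between $n_2$ and $2n_2$ steps, keeping at most $\lceil N^{0.6}\rceil$ full pieces after each block. By (c) and Azuma's inequality, $m$ full pieces produce fewer than $3m/2$ with probability at most $e^{-cm}$. So with probability at least $c$ we obtain a family of $\lceil N^{0.6}\rceil$ full pieces at any prescribed time in $[\log^7N,2\log^7N]$. Trying $\frac13\log^2N$ starting pieces in turn makes the failure probability negligible.

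Since $\int|f'|>1$, there are $cN$ disjoint pairs of cells whose images under $f$ overlap. Given two families as above, reveal all their links. With probability at least $1-\exp(-cN^{0.2})$, one of these pairs receives a full piece from each family. This gives an overlap one step later.

For a single $J$, use two families at consecutive times. For a pair $J,J'$, condition on both searches. If a full piece set aside in one search lies in a cell which held a piece in the other, we already have an overlap. Otherwise use one family from each. A union bound completes the proof. ∎

*Proof of Theorem 1.* By Lemma 3.2(ii), w.h.p. every cycle counted by $X(n_0,1)$ carries an attracting orbit, and this prevents mixing by (F1).

If $\ell\le0$, then $\mathbb P(|\Lambda_n|<1/2)\ge c$ for large $n$. So $\mu(1)=\infty$, and w.h.p. there is an attracting orbit. If $\ell>0$, then (i) follows from Lemmas 3.3 and 3.4. In both cases, letting $n_0\to\infty$ in Lemma 3.2(i) shows that the proportion of mixing permutations tends to $e^{-\mu(1)}$.

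The Baxter–Spitzer identity [12, Chapter XVIII] states that
$$1-\mathbb E[z^T\Phi_T;\,T<\infty]=\exp\Big(-\sum_{n\ge1}\frac{z^n}n\,\mathbb E[\Phi_n;\,|\Lambda_n|<1]\Big)\qquad(|z|<1)$$
for $\Phi_n=1$. It is a formal identity in the step distribution of the walk $\log|\Lambda_n|$. Weighting that distribution by $f'$ gives it also for $\Phi_n=\Lambda_n$. Divide the first identity by the second and let $z\uparrow1$. This identifies $e^{-\mu(1)}$ with the stated limit. The last assertions hold because $\mathbb P(T=\infty)>0$ exactly when $\ell>0$, and because $|\Lambda_T|<1$. ∎

## 4 Mixing rates

From now on $|f'|\ge1$ and $|f'|\not\equiv1$. Then $Z$ is strictly decreasing, so (3.1) holds for every $p$. We do not assume that $f$ is nonlinear.

### 4.1 Good permutations

Put $D=\lfloor\log\log N\rfloor$ and $\Xi=e^{\sqrt{\log N}}$. A *figure* $S$ is a directed multigraph with at most $D$ nodes and $D$ arcs, with a vertex of $\mathcal D$ attached to each node and a path attached to each arc. The first tail and last head of each path must be within distance $D$ of the vertices at its initial and final nodes. All the links must be distinct, and their number $|S|$ is at most $\log^2N$. Write $\chi(S)$ for the number of nodes minus the number of arcs.

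The *shape* of $S$ is the multigraph together with the lengths of the paths. There are $e^{O(D^2)}$ shapes. By (3.1), for each shape,
$$\sum_Sw(S)^pN^{-|S|}\le e^{KD^2}N^{\chi}Z(p)^{|S|}.\tag{4.1}$$

A matching is *$(q,R)$-good* if

**(G1)** every figure made of its links satisfies $w(S)\le\Xi N^{\chi(S)/q}R^{|S|}$;

**(G2)** every path $\zeta^j$ making $j$ turns round one of its cycles $\zeta$, with $|\zeta|\le\log N$, satisfies $w(\zeta)^j\le\Xi R^{j|\zeta|}$.

Subsets of good matchings are good.

**Lemma 4.1.** *If $R\ge\rho_q$, then $\sigma$ satisfies (G1) w.h.p. If $R>\rho_q$, then (G2) fails for a cycle longer than $n_0$ with probability at most $K(\rho_q/R)^{qn_0}$. If also $R\ge\theta$, then $\sigma$ is $(q,R)$-good w.h.p.*

*Proof.* The first assertion follows from (4.1) and Markov's inequality. A cycle of length $n$ violating (G2) has $w(\zeta)>R^n$. By (3.1), such a cycle lies in $\sigma$ with probability at most $KZ(q)^nR^{-qn}$. If $R\ge\theta$, it must have a singular head, and for fixed $n$ this has probability $O(1/N)$. ∎

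### 4.2 A counting lemma

A *strand* is a non-empty row of slots (an open strand), or a circle of slots with a marked starting point (a closed strand). A *frame* consists of $J$ *copies*, each of which is a list of open strands or a single closed strand. Let $n$ be the total number of slots and $r$ the number of open strands. A *filling* puts a link in each slot so that each strand is a path. For a closed strand, the last head must also be adjacent to the first tail.

A *configuration* is a filling together with a matching $H$, each of whose links occurs in at least two slots. Slots whose link is not in $H$ are *void*. A slot is *isolated* if no other slot has the same head or the same tail. Suppose that there are $v$ void slots and $i$ isolated slots, and that the filling has weight $w$. Given $s>0$, the *mass* of the configuration is
$$2^v\,w^s\,N^{-|H|-v-r-i/3}.$$

Let $H_j$ be the set of links of $H$ occurring in copy $j$. When $J=2$, include only those occurring at least twice in that copy. The configuration is *tame* if every $H_j$ is $(q,R)$-good.

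The *sites* are the components of the subgraph of $\mathcal D$ induced on the heads and tails used. A strand *visits* a site between any two consecutive slots, and at its two ends if it is open. The *in-degree* of a site counts the links of $H$ and the void slots with head there, and the open strands starting there. The *out-degree* is defined in the same way. A configuration is *circular* if $r=v=0$ and all these degrees equal $1$. In that case $H$ is a disjoint union of cycles, and each strand winds round one of them.

**Lemma 4.2.** *Fix $J,C,A,s>0$, $q\ge2s$ and $R\ge\rho_{2s}$. The following hold uniformly over frames with $n\le C\log N$.*

*(i) The tame configurations have total mass at most $N^{o(1)}R^{sn}$. If $r=2$, those with $v=0$ have total mass at most $N^{-1+o(1)}R^{sn}$.*

*(ii) If $r$ exceeds a certain constant $r_0$, the total mass is at most $N^{-A}$.*

*(iii) If $q>2s$, the tame configurations which are not circular have total mass at most $N^{-c}R^{sn}$.*

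*Proof. Step 1: discarding complicated configurations.* Let $\kappa=r+v+|H|-\#\{\text{sites}\}$. This is the sum over sites of (in-degree $-\,1$), and also of (out-degree $-\,1$).

Read the strands in order. List as *roots* the first tail of each strand, the head of each void slot, and the head of each link of $H$ at its first occurrence. Call a root *near* if it is within distance $3$ of an earlier root, and let $m$ be the number of near roots. Every head and tail is within distance $1$ of a root. So a root at distance more than $3$ from all the others is the only root in its site. All but $Km$ roots are of this kind, whence $\kappa\le Km$.

There are at most $K^n$ ways to specify the void slots, the first occurrences and the near roots. A near root can then be chosen in $Kn$ ways, any other root in $N$ ways, and any other tail in $K$ ways. A link of $H$ which has already occurred is determined by its tail. The total mass for given $m$ and $i$ is therefore at most
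$$K^nN^J(Kn/N)^mN^{-i/3}.$$
As $n\le C\log N$, there is a constant $\kappa_0$ such that the configurations with $\kappa+i>\kappa_0$ have total mass at most $N^{-A-1}\min(1,R^{sn})$. We discard them.

*Step 2: reduction to a figure.* All but $O(1)$ sites now have both degrees equal to $1$, and the others have bounded degrees. A void slot between two sites of the first kind is isolated, so $v=O(1)$. An open strand starting at a site of the first kind begins with a void slot, so $r=O(1)$. This proves (ii).

Call a site a *node* if it has a degree greater than $1$, meets a void slot, or contains the start or end of a strand. There are $O(1)$ nodes, each of bounded diameter. The links of $H$ form $O(1)$ arcs between nodes, and each arc is always traversed in full. Call a node *lonely* if it is visited only once, and let $u$ be the number of lonely nodes. They meet no arc. The other nodes and the arcs form a figure $\Gamma$, in which every node and every arc is used at least twice. Each $H_j$ is a union of arcs. Put $\chi=\chi(\Gamma)$.

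Cut the strands at the void slots. Apart from closed walks and the lonely nodes, this leaves
$$r'=r+v-u$$
open walks in $\Gamma$, some perhaps of length zero. A component of $\Gamma$ which is a tree has a node with no incoming arc, and at least two of these walks start there. Hence $r'\ge2\chi$.

*Step 3: counting patterns.* Call an arc *short* if its length is at most $\delta\log N$, where $\delta$ is a small constant. Every figure has $w(S)\ge K^{-|S|}$. By (G1), each component of the graph of short arcs of $H_j$ therefore has $\chi\ge0$, and so has at most one cycle.

Copy $j$ traverses long arcs, arcs outside $H_j$ and void slots only $O(1)$ times. Between two such traversals it follows $O(1)$ arcs, turns some number of times round a cycle of length at most $\log N$, and follows $O(1)$ more arcs.

The *pattern* of a configuration records the shape of $\Gamma$, the lonely nodes, and the sequence of nodes, arcs and void slots along each strand. We have shown that there are $(\log N)^{O(1)}$ patterns. Given the pattern and $\Gamma$, there are $O(N^u)$ configurations.

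*Step 4: bounding the weight.* Write $\hat w$ for the weight with each $w_x$ divided by $R$. In each run of turns round a short cycle, delete all turns after the second. By (G2), the deleted parts have total $\hat w$-weight at most $\Xi^{O(1)}$. Every node and arc of $\Gamma$ is now used at least twice and $O(1)$ times. The number of visits to its nodes still exceeds the number of traversals of arcs by $r'$.

Give a node or arc the label $(t,j)$ whenever copy $j$ uses it at least $t$ times, and erase its two lexicographically smallest labels. Let $S_{t,j}$ consist of the nodes and arcs which keep the label $(t,j)$. A node originally has all the labels of its incident arcs, so $S_{t,j}$ is a figure. Its links lie in $H_j$, because for $J=2$ the labels with $t=1$ are always erased. Also $\sum_{t,j}\chi(S_{t,j})=r'-2\chi$. Thus (G1) gives
$$\hat w\le N^{o(1)}\,\hat w(\Gamma)^2\prod_{t,j}\hat w(S_{t,j})\le N^{(r'-2\chi)/q+o(1)}\,\hat w(\Gamma)^2.$$

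Raise this to the power $s$, and sum over $\Gamma$ using (4.1) with $p=2s$. For a given pattern and a given $i$, the total mass is at most $N^{E+o(1)}R^{sn}$, where
$$E=\chi+u-v-r-\frac i3+\frac sq(r'-2\chi)=-\frac{r'}2-\Big(\frac12-\frac sq\Big)(r'-2\chi)-\frac i3\le0.$$
This proves (i), since $r'=r$ when $v=0$.

If $q>2s$, then $E\le-c$ unless $r'=\chi=i=0$. When $r'=0$, every void slot joins lonely nodes and so is isolated. Hence $r'=i=0$ forces $v=u=r=0$. Then $\chi=0$ means that the configuration is circular. This proves (iii). ∎

Let $P_e$ be the indicator of $e\in\sigma$, and put $\underline P_e=P_e-1/N$. The next lemma is a variant of an estimate in [3].

**Lemma 4.3.** *Consider a filling with $n\le C\log N$. Let $\mathcal E$ be an event determined by the set $H(\sigma)$ of links of $\sigma$ which occur at least twice in the filling. Then*
$$\Big|\mathbb E\Big[\mathbf 1_{\mathcal E}\prod_{\rm slots}\underline P_e\Big]\Big|\le3\sum_H2^vN^{-|H|-v-i/3},$$
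*where $H$ runs over the values of $H(\sigma)$ on $\mathcal E$.*

*Proof.* Let $G$ have the Gamma distribution with parameter $N+1$. A matching of $m$ links lies in $\sigma$ with probability $(N-m)!/N!=\mathbb EG^{-m}$. Let $I$ be the set of links in isolated slots, and $H'$ a matching among the other links of the filling. Then
$$\mathbb E\prod_{H'}P_e\prod_I\underline P_e=\mathbb E\big[G^{-|H'|}(G^{-1}-N^{-1})^i\big].$$
By Cauchy–Schwarz and the bound $\|G-N\|_{2i}\le Ki\sqrt N$, this has modulus at most $2N^{-|H'|-4i/3}$.

Now specify the set $H^+$ of links of the filling, outside $I$, which lie in $\sigma$. By inclusion–exclusion, the integral of $\prod_I\underline P_e$ over this event has modulus at most $3N^{-|H^+|-4i/3}$. The other slots contribute constant factors, of modulus at most $1$ if the link is in $H^+$, and $1/N$ otherwise. The product is at most $3N^{-|H|-v-i/3}$, where $H$ is the set of repeated links in $H^+$. At most $2^v$ sets $H^+$ give the same $H$. ∎

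Write $\|Y\|_{\rm g}^2=\mathbb E[|Y|^2;\ \sigma\text{ is }(q,R)\text{-good}]$. Take a frame with one copy, and coefficients with $|a(\gamma)|\le N^{-r}w(\gamma)^s$. Then
$$\Big\|\sum_\gamma a(\gamma)\prod_{\rm slots}\underline P_e\Big\|_{\rm g}^2\le3\times(\text{total mass of tame configurations of the doubled frame}),\tag{4.2}$$
where only pairs of fillings with $a\ne0$ need be counted. To see this, multiply the term of $\gamma$ by the indicator that the links of $\sigma$ repeated in $\gamma$ form a good set. This changes nothing when $\sigma$ is good. Then drop the restriction on $\sigma$, expand the square, and apply Lemma 4.3.

**Corollary 4.4.** *Let $R_1>R\ge\rho_q$ and $\eta>0$. With high probability, if $\sigma$ is $(q,R)$-good then*
$$\Sigma_n:=\sum_{\gamma\subset\sigma,\ |\gamma|=n}w(\gamma)^q\le N^{1+\eta}R_1^{qn}\quad\text{for all }n.$$

*Proof.* Fill two open strands with the same path, and let $H$ be its set of links. Lemma 4.2(i) with $s=q/2$ gives $\mathbb E[\Sigma_n;\ \sigma\text{ good}]\le N^{1+o(1)}R^{qn}$ for $n\le k=\lceil C\log N\rceil$. So we may assume that $\Sigma_n\le N^{1+\eta}R^{qn}$ for these $n$. For large $C$ this gives $\Sigma_k\le R_1^{qk}$. Finally, $\Sigma_{m+n}\le\Sigma_m\Sigma_n$. ∎

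### 4.3 Decomposition of the transfer operator

Let $\mathcal V=BV(0,1)$, with norm $|\phi(0+)|+\operatorname{var}\phi$. We identify $BV$ with $\mathcal V^N$, with the sum norm. Fix $s\in\mathbb C$ with $\Re s\ge1/2$, and put $\omega=|f'|^{-s}$. In the coordinates of the cell $x$, define
$$L_{xy}\phi(v)=\sum_{F_{xy}(u)=v}\omega(u)\phi(u),\qquad M_{xy}\phi(v)=\int_{\{F_{xy}<v\}}\operatorname{sgn}(f')\,\omega\,d\phi.$$

Let $L_\gamma,M_\gamma$ be the products of these operators along a sequence of links. They vanish unless $\gamma$ is a path. They are given by the same formulae, with the composed map and the product of the weights. Consider a lap $(a,b)$ with map $F$ and weight $\omega$, and write $h_v=\mathbf 1_{(v,1)}$. The product rule shows that this lap contributes
$$\pm\Big[(\omega\phi)(a+)\,h_{F(a)}-(\omega\phi)(b-)\,h_{F(b)}+\int_{(a,b)}\phi(u)\,h_{F(u)}\,d\omega(u)\Big]\tag{4.3}$$
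to $(L_\gamma-M_\gamma)\phi$. (If $\omega$ jumps at $u$, the left and right parts of the jump multiply $\phi(u-)$ and $\phi(u+)$.) Hence
$$\|L_\gamma\|+\|M_\gamma\|\le K(1+|\gamma|N^{-\alpha})\,w(\gamma)^{\Re s}.\tag{4.4}$$
The factor $4$ in the weight of a singular cell accounts for its two branches.

Let $\mathcal L,\mathcal M$ be the operators on $\mathcal V^N$ with blocks $L_{xy},M_{xy}$. Let $P$ permute the components by $\sigma$, and let $\Pi$ replace a function on $[0,1)$ by its mean. Put
$$\tilde L_s=(P-\Pi)\mathcal L,\qquad M=P\mathcal M,\qquad B=\tilde L_s-M.$$
The spectral radius $\operatorname{spr}(\tilde L_1)$ equals $\tau_\sigma$. Since $M$ transports the measure $d\phi$ along orbits,
$$\|M^n\|\le\max\{w(\gamma)^{\Re s}:\gamma\subset\sigma,\ |\gamma|=n\}.\tag{4.5}$$
By (4.3), we can write
$$B\phi=\int\phi(\xi)\,P\psi_\xi\,d\nu(\xi),\qquad\|\psi_\xi\|\le1,\quad\|\nu\|\le KN.\tag{4.6}$$
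Here $\phi(\xi)$ denotes a one-sided value, and neither $\psi_\xi$ nor $\nu$ depends on $\sigma$.

Let $\mathsf A\colon\mathcal V^N\to\mathcal V$ average the components, and let $\mathsf E\colon\mathcal V\to\mathcal V^N$ copy a function into every cell. Let $\mathsf Q$ subtract the mean on $\mathcal V$. Then
$$P-\Pi=\underline P+\mathsf{EQA},\qquad P=\underline P+\mathsf{EA},\tag{4.7}$$
where $\underline P$ has entries $\underline P_e$. The averaged operators $\bar L=\mathsf A\mathcal L\mathsf E$ and $\bar M=\mathsf A\mathcal M\mathsf E$ satisfy
$$\|(\mathsf Q\bar L)^m\mathsf Q\|+\|\bar M^m\|\le KZ(\Re s+1)^m\qquad(m\le\log^2N).\tag{4.8}$$

For $\bar M$ this holds because $\|\bar M\|\le N^{-1}\sum_xw_x^{\Re s}$. For $\bar L$, note that $N\bar L\phi$ is obtained by extending $\phi$ periodically, multiplying by $\omega$, transporting along each branch of $f$, and wrapping round the circle $\mathbb T=\mathbb R/\mathbb Z$. Transport and wrapping do not increase variation. Therefore
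$$\operatorname{var}_{\mathbb T}\bar L\phi\le\big(Z(\Re s+1)+O(N^{-\alpha})\big)\operatorname{var}_{\mathbb T}\phi+O(1/N)\|\phi\|_\infty.\tag{4.9}$$
As $\operatorname{var}_{\mathbb T}$ is an equivalent norm on the functions of mean zero, (4.8) follows.

### 4.4 The upper bound

**Proposition 4.5.** *Let $1<p\le2$, $R\ge\rho_p$ and $\varepsilon>0$. With high probability, if $\sigma$ is $(p,R)$-good then $\tau_\sigma\le R+\varepsilon$.*

*Proof.* All statements below are made on the event that $\sigma$ is good. Take $R<R_1<R_2$. We show that $\operatorname{spr}(\tilde L_s)\le R_2^{\Re s}$ w.h.p. for each fixed $s$ on two vertical lines, and then interpolate.

*The line $\Re s=p/2$.* Let $b\le k=\lceil C\log N\rceil$, and fix $\xi$ and $\phi$ with $\|\phi\|\le1$. Expand $\tilde L_s^b\phi(\xi)$ into $2^b$ terms by (4.7). Consider a term with $n$ factors $\underline P$, forming $r$ maximal runs. It is a sum over the fillings of $r$ open strands. Between two strands lies a run of factors $\mathsf{EQA}$. This run contributes an operator $(\mathsf Q\bar L)^m\mathsf Q$, and a factor $K/N$ from its first $\mathsf A$.

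By Cauchy–Schwarz, $Z(p/2+1)\le Z(p+1)^{1/2}\le R^{p/2}$. So (4.4) and (4.8) bound the coefficient of a filling $\gamma$ by
$$K^{r+1}N^{1-r}R^{(b-n)p/2}\,w(\gamma)^{p/2}.$$
Apply (4.2). There are $(\log N)^{O(1)}$ terms with $r\le r_0$, for which we use Lemma 4.2(i). For the others we use Lemma 4.2(ii) with $A$ large. The result is
$$\|\tilde L_s^b\phi(\xi)\|_{\rm g}\le N^{1+o(1)}R^{bp/2}.$$

Now use (4.6) twice, summing over the $N$ possible positions of each component of $P\psi_\xi$. By Markov's inequality, w.h.p. $\|B\tilde L_s^bB\|\le N^5R^{bp/2}$ for all $b\le k$. Separating the first and last factors $B$ in $(M+B)^k$ gives
$$\tilde L_s^k=M^k+\sum_{a+a'=k-1}M^aBM^{a'}+\sum_{a+b+a'=k-2}M^aB\tilde L_s^bBM^{a'}.$$
By (4.5) and Corollary 4.4, $\|M^a\|\le NR_1^{ap/2}$. Hence $\|\tilde L_s^k\|\le N^8R_1^{kp/2}$. For large $C$ this gives the claim. If $p=2$, take $s=1$ and the proof is complete.

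*The line $\Re s=p$.* Put $L=P\mathcal L$, so that $\tilde L_s=L-\Pi L$. By (4.4) and Corollary 4.4, $\operatorname{spr}(L)\le R_1^p$. For $|z|\le R_2^{-p}$, the rank one perturbation $1-z\tilde L_s$ of $1-zL$ is therefore invertible provided that
$$\sum_{n\ge0}a_nz^n\ne0,\qquad a_n=\int L^n1=\int_0^1|(g^n)'|^{1-s}.$$

Start two orbits at independent uniform points, and reveal $\sigma$ along them. Their first $n$ cells can be coupled with independent uniform cells, with failure probability $O(n^2/N)$. The integrand has modulus at most $1$, so $\mathbb E|a_n-Z(s)^n|^2\le Kn^2N^{-\alpha}$. We use this for $n\le\delta\log N$, with $\delta$ small. For larger $n$ we use $|a_n|\le K\Sigma_n/N\le KN^\eta R_1^{pn}$, with $\eta$ small in terms of $\delta$.

Since $|Z(s)|\le R^p$, the series converges in probability, uniformly in $z$, to $(1-zZ(s))^{-1}$. This has modulus at least $1/2$, which gives the claim.

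*Interpolation.* The family $\tilde L_s$ is holomorphic in $s$. By Vesentini's theorem [18], the function
$$\varphi(s)=\log\operatorname{spr}(\tilde L_s)-\Re s\,\log R_2$$
is subharmonic. On the rectangle $p/2\le\Re s\le p$, $|\Im s|\le h$ we have $\varphi\le K$ for large $N$, with $K$ independent of $h$. Bound $\varphi(1)$ by the integral of $\varphi^+$ against harmonic measure. The vertical sides contribute $o(1)$ in expectation, by dominated convergence. The horizontal sides contribute arbitrarily little when $h$ is large. Since $R_2>R$ was arbitrary, the result follows. ∎

### 4.5 Traces and the lower bound

Fix $q>2$ and $R$ with $\rho_q\le R<\rho$, and take $s=1$. We shall show that certain traces fluctuate too much for the spectrum to avoid any point of the circle of radius $\rho$.

To define the traces, replace $1/|f'|$ by a step function $\omega$, obtained by sampling it on a fine partition which refines the cells and the branches. The map $f$ is not changed. The estimates of §4.3 hold uniformly in $\omega$, and the operator (4.3) now has finite rank. Put
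$$t_n=\operatorname{tr}(\tilde L^n-M^n)\in\mathbb R.$$

For an operator of finite rank, let $\|\cdot\|_1$ be the infimum of the sums of the norms in its decompositions into rank one operators. This bounds the trace. For pairs $(L',M')$ whose difference has finite rank, the *pair norm* $\|L'\|+\|M'\|+\|L'-M'\|_1$ is submultiplicative. The trace of the difference is unchanged when a product of pairs is permuted cyclically. By (4.3), the bound (4.4) holds in the pair norm. By telescoping, so does (4.8), with an extra factor $m+1$.

**Lemma 4.6.** *Let $k=\lceil C\log N\rceil$ with $C>1$. Let $b_k,\dots,b_{2k}$ be real, with $\sum|b_n|\le1$ and $\sum nb_n^2\to\infty$. Then, uniformly in $\omega$,*
$$\mathbb P\Big(\sigma\text{ is }(q,R)\text{-good and }\Big|\sum_nb_n\rho^{-n}t_n\Big|\le1\Big)\to0.$$

*Proof.* A $(q,R)$-good matching is $(q,\rho)$-good, so we may apply Lemma 4.2 with $\rho$ in place of $R$.

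*Step 1: the main term.* Expand $\tilde L^n$ and $M^n$ by (4.7), and pair the corresponding terms. The pair with no $\underline P$ has trace $O(n\rho^{2n})$. A pair with $r\ge1$ cyclic runs of $\underline P$, of total length $n'<n$, is a sum over the fillings of $r$ open strands. Since $Z(2)=\rho^2<\rho$, its coefficients are at most $K^rN^{-r}\rho^{n-n'}w(\gamma)$. By (4.2) and Lemma 4.2(ii),(iii), all these terms together have norm $\|\cdot\|_{\rm g}$ at most $N^{-c}\rho^n$.

The remaining pair gives $\sum_\gamma a(\gamma)\prod\underline P_e$, summed over the fillings of one closed strand, where
$$a(\gamma)=\operatorname{tr}(L_{x_ny_1}L_\gamma-M_{x_ny_1}M_\gamma),\qquad|a(\gamma)|\le Kw(\gamma).$$
This coefficient is invariant under rotation. From now on we consider only fillings with $a(\gamma)\neq0$, all of whose rotations are therefore paths.

*Step 2: truncation.* Call $\gamma$ *typical* if its heads are at mutual distance more than $2D+2$, if $w(\gamma)\le R^n$, and if $w(\gamma')\le N^{1/q}R^{|\gamma'|}$ for every cyclic interval $\gamma'$ of $\gamma$. The links of a typical $\gamma$ form a good matching. Indeed, a figure made of $m$ maximal proper intervals of $\gamma$ has $\chi\ge m$, one made of all its links has $\chi\ge0$, and (G2) is vacuous.

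We have
$$N^{-n}\sum_{\gamma\text{ atypical}}w(\gamma)^2\le N^{-c}\rho^{2n}.\tag{4.10}$$
This follows from (3.1), as follows. Two close heads cost a factor $n^2K^D/N$. If $w(\gamma)>R^n$, use $w^2\le w^qR^{-(q-2)n}$. For an interval violating the last condition, use $w(\gamma')^2\le w(\gamma')^q(N^{1/q}R^{|\gamma'|})^{2-q}$.

Let $Y_n$ and $Y_n'$ be the sums over typical and atypical fillings. We claim that $\|Y_n'\|_{\rm g}\le K\rho^n$. By (4.2) and Lemma 4.2(iii), we need only consider tame circular configurations of two strands.

Suppose that a strand winds $m\ge2$ times round a cycle $\zeta$ of length $d$. Then $w(\zeta)^m\le N^{o(1)}R^n\le N^{-c}\rho^n$. This follows from (G2) if $d\le\log N$, and from (G1) otherwise, since $m$ is then bounded. Also, $N^{-d}\sum_\zeta w(\zeta)^2\le K\rho^{2d}$. So the configurations in which some cycle is covered three or more times have mass at most $N^{-c}\rho^{2n}$. Those with two different cycles, each covered twice, have mass at most $K\rho^{2n}$. Those in which both strands cover the same cycle once are controlled by (4.10). This proves the claim.

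*Step 3: the variance.* We show that
$$N^{-n}\sum_\gamma a(\gamma)^2\ge(1-o(1))\rho^{2n}.\tag{4.11}$$
In this step, sums run over all fillings of the closed strand. Define $a_2(\gamma)$, $\bar L_2$ and $\bar M_2$ using the weight $\omega^2$. Fillings with a singular head contribute $O(n\rho^{2n}/N)$ to $N^{-n}\sum w(\gamma)^2$. Any other filling has at most one lap. For the weight $1$, the trace of (4.3) on this lap is an integer $\iota$. Hence
$$a(\gamma)=w(\gamma)\big(\iota+O(nN^{-\alpha})\big),\qquad a_2(\gamma)=w(\gamma)^2\big(\iota+O(nN^{-\alpha})\big).$$
Since $\iota^2\ge\iota$, it suffices to estimate $N^{-n}\sum a_2(\gamma)=\operatorname{tr}(\bar L_2^n-\bar M_2^n)$.

We have $\int\bar L_2\phi=\rho^2\int\phi+O(N^{-\alpha})\|\phi\|$. Together with (4.9) for $\phi=1$, this shows that $\bar L_2$ differs from $\rho^2(1-\mathsf Q)+\mathsf Q\bar L_2\mathsf Q$ by an operator of rank at most $2$ and norm $O(N^{-\alpha})$. As $Z(3)<Z(2)=\rho^2$, (4.8) gives $\operatorname{tr}(\bar L_2^n-\bar M_2^n)=(1+o(1))\rho^{2n}$. This proves (4.11).

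*Step 4: moments.* Put $Y=\sum b_n\rho^{-n}Y_n$ and
$$V=\sum_nb_n^2\rho^{-2n}\,nN^{-n}\sum_{\gamma\text{ typical}}a(\gamma)^2.$$
By (4.10) and (4.11), $V\to\infty$. Expand $\mathbb EY^J$ over the typical fillings of $J$ closed strands. All their configurations are tame. By Lemmas 4.3 and 4.2(iii), the fillings which admit no circular configuration contribute $O(N^{-c})$.

In the other fillings, the strands fall into classes of size at least two. The strands in a class are rotations of one another, and different classes share no site. For such a filling, $\mathbb E\prod\underline P_e=(1+o(1))N^{-|H|}$, where $H$ is its set of links. Fillings with a class of size at least three contribute $O(N^{-c})$, since $w(\gamma)\le R^n$. By (3.1), dropping the condition on sites also costs $O(N^{-c})$.

Thus $\mathbb E(Y/\sqrt V)^J$ converges to the number of pairings of $J$ objects, and $Y/\sqrt V$ converges to a standard normal variable. By Steps 1 and 2, $\|\sum b_n\rho^{-n}t_n-Y\|_{\rm g}\le K$. The lemma follows. ∎

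**Proposition 4.7.** *Let $\mathcal U$ be an open disc with centre $\lambda_0$, where $|\lambda_0|=\rho$. With high probability, if $\sigma$ is $(q,R)$-good then the spectrum of $\tilde L_1$ meets $\mathcal U$.*

*Proof.* Fix $R_1\in(R,\rho)$, and shrink $\mathcal U$ so that it misses the disc $|\lambda|\le R_1$. Put
$$\pi(\lambda)=\frac{\lambda}{2\lambda_0}\Big(1+\frac\lambda{\lambda_0}\Big).$$
On the disc $|\lambda|\le\rho$ we have $|\pi|<1$ except at $\lambda_0$. So there are $\eta>0$ and a compact convex set $\mathcal K$, on which $|\pi|<1$, whose interior contains $\{|\lambda|\le\rho+\eta\}\setminus\mathcal U$.

By Lemma 4.1, a $(q,R)$-good $\sigma$ is w.h.p. $(2,\rho)$-good. By Proposition 4.5 and Corollary 4.4, we may assume that $\tau_\sigma\le\rho+\eta$, and that $\|M^n\|\le NR_1^n$ for all $n$ and all $\omega$. Suppose that the spectrum of $\tilde L_1$ misses $\mathcal U$. It then lies in the interior of $\mathcal K$.

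We first show that, for fine enough $\omega$, the step operator $\tilde L$ has no eigenvalue outside $\mathcal K$. If not, keep $N$ and $\sigma$ fixed and let $\omega_j\to1/|f'|$ uniformly. Take eigenvalues $\lambda_j\notin\mathcal K$ converging to some $\lambda$, with eigenfunctions satisfying $\|\phi_j\|_\infty=1$. The identity $\phi_j=(\lambda_j-M)^{-1}B\phi_j$ and (4.6) bound $\phi_j$ in $BV$. So $\psi_j=(\lambda-\tilde L_1)\phi_j$ is bounded in $BV$ and tends to $0$ in $L^\infty$. By Runge's theorem, $(\lambda-\tilde L_1)^{-1}$ is a norm limit on $BV$ of polynomials in $\tilde L_1$, each of which is bounded on $L^\infty$. Hence $\|\phi_j\|_\infty\to0$, a contradiction. As $S_N$ is finite, one $\omega$ serves for all the $\sigma$ in question.

The function $\Delta(\lambda)=\det(1-B(\lambda-M)^{-1})$ is now holomorphic and non-zero outside $\mathcal K$, with $\Delta(\infty)=1$. Near infinity, $\Delta'/\Delta=\sum_n t_n\lambda^{-n-1}$.

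For an operator $S$ of finite rank,
$$|\det(1-S)|\le\exp\big(\|S\|_1+\tfrac12\|S\|_1^2\big).$$
To see this, write $S=\sum\ell_i\otimes\psi_i$ with $\|\ell_i\|=\|\psi_i\|$. Then apply Schur's inequality to the matrix $(\ell_i(\psi_j))$, and use $|1-z|\le e^{-\Re z+|z|^2/2}$. Since $\|B\|_1\le KN$, we obtain $\log|\Delta|\le KN^4$ outside $\mathcal K$.

The complement of $\mathcal K$ in the Riemann sphere is conformally a disc. The Borel–Carathéodory inequality therefore gives $|\Delta'/\Delta|\le KN^4$ on a fixed contour round $\mathcal K$ on which $|\pi|\le e^{-c}$. Write $\pi(\lambda)^k=\sum_{n=k}^{2k}b_n\rho^{-n}\lambda^n$, where $k=\lceil C\log N\rceil$. For large $C$,
$$\Big|\sum_nb_n\rho^{-n}t_n\Big|\le\Big|\oint\pi(\lambda)^k\,\frac{\Delta'(\lambda)}{\Delta(\lambda)}\,d\lambda\Big|\le KN^4e^{-ck}\le1.$$

Now $\sum|b_n|=1$ and $\sum n|b_n|^2\ge k4^{-k}\binom{2k}k\to\infty$. Apply Lemma 4.6 to the real or to the imaginary parts of the $b_n$. It shows that the situation just described has probability $o(1)$. ∎

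### 4.6 Proofs of the main results

*Proof of Theorems 2(i) and 3.* For $R>\max(\rho,\theta)$, Lemma 4.1 shows that $\sigma$ is $(2,R)$-good w.h.p. Proposition 4.5 gives the upper bound.

If $\theta<\rho$, then $\rho_3^3\le\theta\rho^2<\rho^3$. Choose $R$ strictly between $\max(\theta,\rho_3)$ and $\rho$. Then $\sigma$ is $(3,R)$-good w.h.p. Proposition 4.7 and (F3) give Theorem 3, and with it the lower bound on $\tau_\sigma$. ∎

*Proof of Theorem 2(ii).* Choose $p\in(1,2]$ with $\rho_p=\rho_*<1$. We have $\mu_n(t)\le2(\rho_*/t)^{pn}$, and $|\Lambda_n|$ has no atoms. So $\mu$ is finite and continuous on $(\rho_*,\infty)$. We use two observations.

First, let $t<R$. By (F1), w.h.p. $\tau_\sigma\le t$ implies $X(n_0,R)=0$. Hence
$$\limsup_{N\to\infty}\mathbb P(\tau_\sigma\le t)\le e^{-\mu(R)}.\tag{4.12}$$

Second, let $R>\rho_q$ and $\varepsilon>0$, and take $n_0$ large. By Lemmas 3.2(ii) and 4.1, the probability that $X(n_0,R)=0$ but $\sigma$ is not $(q,R)$-good is eventually less than $\varepsilon$.

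For $t>\rho_*$, apply the second observation with $q=p$ and $\rho_*<R<t$. Proposition 4.5 and Lemma 3.2(i) give $\liminf\mathbb P(\tau_\sigma\le t)\ge e^{-\mu(R)}$. With (4.12) and the continuity of $\mu$, this gives the stated limit.

Now let $t<\rho_*$. Suppose first that $\rho_q<\rho$ for some $q>2$. Choose $R$ strictly between $\max(t,\rho_q)$ and $\rho$. By the two observations, w.h.p. $\tau_\sigma\le t$ implies that $\sigma$ is $(q,R)$-good. Proposition 4.7 then gives $\mathbb P(\tau_\sigma\le t)\to0$.

Otherwise $p$ minimises $\rho_p$ over $[1,\infty)$, so $Z'(p)/Z(p)=\log\rho_*$. Let $\mathbb P_p$ be the law under which the $U_i$ have density $|f'|^{1-p}/Z(p)$. Under this law $\log(\rho_*^n|\Lambda_n|)$ is a centred, non-degenerate random walk. For $t<R<\rho_*$, let $\mathcal A_n$ be the event $\rho_*^{-n}\le|\Lambda_n|<R^{-n}$. For large $n$,
$$2n\mu_n(R)\ge\mathbb E\big[|\Lambda_n|;\mathcal A_n\big]=\mathbb E_p\big[(\rho_*^n|\Lambda_n|)^p;\mathcal A_n\big]\ge\mathbb P_p(\mathcal A_n)\to\tfrac12.$$
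So $\mu(R)=\infty$, and (4.12) completes the proof. ∎

## 5 Further examples

### 5.1 Maps of constant slope

If $|f'|\equiv\beta>1$, then $\tau_\sigma\to\beta^{-1/2}$, whether or not $\beta$ is an integer. For $mx\bmod1$, whose own rate is $1/m$, a typical permutation therefore halves the exponent of decay, and the bound of [4] is sharp. On the other hand, a tent map of slope $\beta<\sqrt2$ is not mixing, but a typical permutation makes it mix at rate $\beta^{-1/2}+o(1)$.

### 5.2 A family which ceases to expand

Let $f(x)=2x+\frac b{2\pi}\sin2\pi x \bmod1$ with $0<b<2$. Then
$$\int\log f'=\log\frac{2+\sqrt{4-b^2}}2>0,\qquad\rho=(4-b^2)^{-1/4},\qquad\theta=\frac1{2-b}.$$
If $(2-b)^3>2+b$, for instance if $b\le0.6$, then $\tau_\sigma\to(4-b^2)^{-1/4}$. If $(2-b)^3<2+b$ and $b\le1$, the proportion of mixing permutations still tends to $1$, but the limiting rate is random, since $\mu_1(t)>0$ for $t<\theta$. If $1<b<2$, the limiting proportion lies strictly between $0$ and $1$.

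### 5.3 Intermittent maps

The map $f(x)=x+x^{1+\alpha}\bmod1$, with $0<\alpha<1$, has a neutral fixed point and no spectral gap. By Theorem 1, $\sigma\circ f$ is exponentially mixing w.h.p. By Theorem 2(ii), the limiting distribution of $\tau_\sigma$ gives positive mass to every interval $(t,1)$. The neutral point thus survives only as a small chance of a weakly repelling short cycle.

## References

1. P. Ashwin, M. Nicol, N. Kirkby, Acceleration of one-dimensional mixing by discontinuous mappings, *Physica A* 310 (2002).
2. V. Baladi, D. Ruelle, An extension of the theorem of Milnor and Thurston on the zeta functions of interval maps, *Ergodic Theory Dynam. Systems* 14 (1994).
3. C. Bordenave, A new proof of Friedman's second eigenvalue theorem and its extension to random lifts, *Ann. Sci. Éc. Norm. Supér.* 53 (2020).
4. C. Bordenave, Y. Qiu, Y. Zhang, Spectral gap of sparse bistochastic matrices with exchangeable rows, arXiv:1805.06205.
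5. C. Bordenave, Y. Zhu, A second eigenvalue lower bound for the directed configuration model, arXiv:2611.07104.
6. N. P. Byott, M. Holland, Y. Zhang, On the mixing properties of piecewise expanding maps under composition with permutations, *Discrete Contin. Dyn. Syst.* 33 (2013), 3365–3390.
7. N. P. Byott, C. Lin, Y. Zhang, On the mixing properties of piecewise expanding maps under composition with permutations, II: Maps of non-constant orientation, arXiv:1405.0481.
8. S. Coste, The spectral gap of sparse random digraphs, arXiv:1708.00530.
9. S. Coste, Sparse matrices: convergence of the characteristic polynomial seen from infinity, arXiv:2106.00593.
10. S. Coste, Y. Zhu, The spectral edge of sparse directed Erdős–Rényi graphs, arXiv:2609.18369.
11. B. Derrida, M. R. Evans, E. R. Speer, Mean field theory of directed polymers with random complex weights, *Comm. Math. Phys.* 156 (1993).
12. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
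13. J. Friedman, A proof of Alon's second eigenvalue conjecture and related problems, *Mem. Amer. Math. Soc.* 195 (2008).
14. Y. He, J. Huang, The oriented Kesten–McKay law for random regular digraphs, arXiv:2609.05297.
15. F. Hofbauer, G. Keller, Ergodic properties of invariant measures for piecewise monotonic transformations, *Math. Z.* 180 (1982).
16. G. Keller, On the rate of convergence to equilibrium in one-dimensional systems, *Comm. Math. Phys.* 96 (1984).
17. J. Milnor, W. Thurston, On iterated maps of the interval, *Lecture Notes in Math.* 1342, Springer, 1988.
18. E. Vesentini, On the subharmonicity of the spectral radius, *Boll. Un. Mat. Ital.* (4) 1 (1968).
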